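\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dt}{\Delta t}

\title{\bf Analysis of a Shock Capturing Adjoint Scheme Applied to the Optimal Control of Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We examine the computation of gradients for optimal control problems governed by a convex scalar conservation law whose solution contains shocks. The state is computed with a monotone three-point scheme. In the discretize-then-optimize approach the gradient can have an error of order one. The known convergence results either spread each shock over a growing number of cells or locate the shocks and correct the adjoint there. We show that neither is necessary. In an optimize-then-discretize approach we give the adjoint equation a three-point scheme of its own, with divided differences as coefficients and end data. This scheme has no additional parameter. Our main results are that it converges to the gradient for every bounded control, at all final times outside a countable set, and that for nondegenerate solutions and a class of schemes that includes Lax--Friedrichs fluxes the error in directional derivatives is $O(h|\log h|^2)$. Two examples illustrate the results.
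\end{abstract}

\section{Introduction}

The subject of this paper is the approximation of gradients in optimal control problems whose states contain shocks. We ask whether the adjoint, like the state, can be computed by a shock capturing scheme, that is, by a scheme with a fixed stencil that is not told where the shocks are. We work with the problem
\begin{equation}\label{ocp}
 \min\; J(u)+\frac{\omega}{2}\int_\Omega u^2(x)\,dx,
 \qquad J(u)=\int_\R G(x,y(T,x))\,dx,
\end{equation}
where $y$ is the entropy solution of
\begin{equation}\label{state}
 y_t+f(y)_x=0\quad\mbox{in }(0,T)\times\R,\qquad y(0,\cdot)=u .
\end{equation}
The flux $f$ is convex, $\omega>0$, and the control $u$ satisfies $|u|\le M$ and vanishes outside a bounded interval $\Omega$. Precise assumptions follow in Section~\ref{sec:model}.

For piecewise smooth controls, Ulbrich \cite{U1,U2} proved that the gradient of $J$ is the initial value of the reversible solution \cite{BJ} of the adjoint equation
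\begin{equation}\label{adj}
 \lambda_t+f'(y)\lambda_x=0,\qquad
 \lambda(T,x)=\begin{cases} G_y(x,y(T,x)) &\mbox{where $y(T,\cdot)$ is continuous},\\
 [G]/[y] &\mbox{at shocks}.\end{cases}
\end{equation}
Here brackets denote jumps. Characteristics run into shocks. Hence the single number $[G]/[y]$ is the value of the adjoint in an open set, and a numerical method has to reproduce it.

In the {\em discretize-then-optimize} approach one differentiates the discrete objective. Giles \cite{Gi} demonstrated that, if shocks are captured over a fixed number of cells, the resulting adjoint can take wrong values, as can other consistent adjoint schemes that do not impose the shock condition. Two remedies have been analyzed.

Giles and Ulbrich \cite{GU1,GU2} raise the viscosity of a Lax--Friedrichs scheme to $h^\gamma$, $2/3<\gamma<1$. They prove convergence for piecewise smooth solutions, including shocks that form and merge. The number of cells in a shock then tends to infinity, and the order of the method is $\gamma$. Sch\"afer Aguilar, Schmitt, Ulbrich and Moos \cite{SSUM} keep a viscosity of order $h$ and replace the end data near each shock by an approximation of $[G]/[y]$. This requires locating the shocks and choosing neighborhoods of them. Boundary controls are treated in \cite{SU}. We also mention \cite{GJ} for transport schemes with discontinuous coefficients and \cite{Sch} for a recent approach that regularizes the shocks. To our knowledge it has remained open whether convergence is possible with neither smearing nor detection of the shocks.

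Our starting point is the analysis by Collis and Heinkenschloss \cite{CH} of stabilized finite elements for linear advection-diffusion control problems. They observe that transposing a stabilized scheme destroys a consistency property. They recover it in an {\em optimize-then-discretize} approach, in which the adjoint equation receives its own stabilized discretization. We apply this idea to \eqref{ocp}. The property lost here is that $y_x$ solves the linearized state equation. In Section~\ref{sec:od} we choose the adjoint scheme so that the discrete version of this property holds exactly.

Section~\ref{sec:error} contains the main results. Theorem~\ref{th:conv} states that the scheme converges for every bounded control and all final times outside a countable set. No smoothness, bound on the total variation, or discrete one-sided Lipschitz condition is assumed. Theorem~\ref{th:rate} gives the error bound $O(h|\log h|^2)$ for nondegenerate solutions. For comparison, Theorem~\ref{th:do} shows that if $f$ has a sonic point, then the discretize-then-optimize approach fails for every scheme in our class. Examples are given in Section~\ref{sec:ex}.

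Several of our tools are borrowed. Divided difference coefficients go back to Roe \cite{Roe} and Harten \cite{Ha}. The interpretation of a difference scheme through backward random walks that approach minimizers of an action is due to Soga \cite{So}, following Fleming \cite{Fl}. The martingale property of the viscous Burgers velocity along backward paths, and the splitting of these paths at shocks, are discussed by Eyink and Drivas \cite{ED}. Lemma~\ref{l:dual} is a form of Siegmund duality \cite{Si}. The logarithmic rate in Section~\ref{sec:errstate} parallels known rates for the vanishing viscosity method \cite{CD,CG}.

Throughout, $I=[-M,M]$, $\Pi_I$ is the projection onto $I$, $0<h\le1/2$ is the mesh size, and $\ell_h=h|\log h|$. The letters $C,c$ denote positive constants that do not depend on $h$ or on grid indices.

\section{A Model Problem}\label{sec:model}

\subsection{Existence and Characterization of the Gradient}

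We assume that $f\in C^2(\R)$ and $0<c_0\le f''\le c_1$. Only the values of $f$ on $I$ affect the state, so this amounts to $f''>0$ on $I$. We assume that $G$ and $g=G_y$ are continuous on $\R^2$ and vanish for $|x|\ge R$, and we put
\[
 \bar g(x,a,b)=\int_0^1 g(x,(1-s)a+sb)\,ds .
\]
For $a\ne b$ this equals $(G(x,b)-G(x,a))/(b-a)$. Except in Corollary~\ref{c:opt}, $u$ may be any measurable function from $\R$ to $I$.

Let $U(z)=\int_0^zu$, let $f^*$ be the Legendre transform of $f$, and let
\[
 Y(t,x)=\min_z\big\{U(z)+tf^*((x-z)/t)\big\}.
\]
We call the minimizers the {\em feet} of $(t,x)$. The entropy solution is $y=Y_x$, and the following facts are classical; see \cite{Lax}, \cite[Secs.~3.3, 3.4]{Ev} and \cite[Sec.~11.4]{Da}.
\begin{itemize}
\item[(a)] Every foot satisfies $(x-z)/t\in f'(I)$. There are a smallest foot $z_-(t,x)$ and a largest foot $z_+(t,x)$, and $f'(y(t,x\pm))=(x-z_\pm(t,x))/t$.
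\item[(b)] If $x<x'$, then $z_+(t,x)\le z_-(t,x')$.
\item[(c)] A foot $z$ of $(t,x)$ is the only foot of each interior point of the segment from $(0,z)$ to $(t,x)$.
\end{itemize}
By continuity, limits of feet are feet, also if $U$ varies in a locally uniformly convergent sequence. We omit the argument $t=T$ and write
\[
 \Phi(x,z)=Tf^*\Big(\frac{x-z}{T}\Big),\quad
 w(x,z)=(f')^{-1}\Big(\frac{x-z}{T}\Big),\quad
 \Lambda(x,z)=U(z)+\Phi(x,z)-Y(x).
\]
The function $\Lambda(x,\cdot)$ is nonnegative, grows quadratically, and vanishes exactly at the feet of $x$.

We call $[z_-(x),z_+(x)]$ the {\em funnel} of $x$. It has positive length exactly at the countably many shocks. By (a), (b) and the closedness of the set of feet, the funnels cover $\R$. A point $z$ is {\em exceptional} if it lies in two funnels or is an end point of a funnel of positive length. A point in two funnels is the only foot of a whole interval of points $x$. Hence only countably many points are exceptional. Any other $z$ lies in the funnel of a unique point $X(z)$, and we define
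\begin{equation}\label{lam}
 \lambda(z)=\bar g\big(x,y(T,x-),y(T,x+)\big),\qquad x=X(z).
\end{equation}
This is the value at $t=0$ obtained by carrying the end data in \eqref{adj} back along characteristics.

The final time $T$ is {\em regular} for $u$ if every $x$ has at most two feet.

\begin{lemma}\label{l:reg}
For every $u$, all but countably many $T>0$ are regular.
\end{lemma}
\begin{proof}
To each point $(t,x)$ with at least three feet assign rationals $s_1,s_2$ such that $z_-(t,x)<s_1<z<s_2<z_+(t,x)$ for some foot $z$. Suppose that distinct points $(t,x)$, $(t',x')$, $t\le t'$, receive the same pair. Let $z'\in(s_1,s_2)$ be a foot of $(t',x')$ and let $(t,x'')$ lie on the segment from $(0,z')$ to $(t',x')$. Then $z'$ is a foot of $(t,x'')$. If $x''\ne x$, (b) gives $z'<s_1$ or $z'>s_2$. If $x''=x$, then $t<t'$, and by (c) the point $(t,x)$ has only one foot. Both conclusions are false, so the assignment is injective.
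\end{proof}

The next result is contained in \cite{U1,U2} for piecewise smooth controls. We give a proof because we need it for bounded ones.

\begin{theorem}\label{th:grad}
If $T$ is regular for $u$ and $v\in L^\infty(\R)$ has compact support, then
\[
 \lim_{s\to0}\frac{J(u+sv)-J(u)}{s}=\int_\R\lambda v\,dz .
\]
\end{theorem}
\begin{proof}
We may take $s>0$. Since $u+sv^+=(u+sv)+sv^-$, it suffices to show that $(J(u_s+sv)-J(u_s))/s\to\int\lambda v$ whenever $v\ge0$ and $u_s\to u$ uniformly.

Let $V(z)=\int_{-\infty}^zv$ and $U_s(z)=\int_0^zu_s$. Let $Y_s,\widetilde Y_s$ be the minima at time $T$ for the data $U_s$ and $U_s+sV$, and let $y_s,\widetilde y_s$ be their left derivatives. By the comparison principle, the Lipschitz function $V_s=(\widetilde Y_s-Y_s)/s$ is nondecreasing. If $z,\widetilde z$ are the smallest feet of $x$ for the two data, then
\begin{equation}\label{sandwich}
 V(\widetilde z)\le V_s(x)\le V(z).
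\end{equation}
In particular, $V_s$ increases from $0$ to $\int v$. For $0<V(z_0)<\int v$ let $x_s(z_0)$ be the smallest solution of $V_s(x)=V(z_0)$. A change of variables gives
\[
 \frac{J(u_s+sv)-J(u_s)}{s}=\int\bar g(x,y_s,\widetilde y_s)V_s'\,dx
 =\int\bar g(x,y_s,\widetilde y_s)\big|_{x=x_s(z_0)}\,v(z_0)\,dz_0 .
\]

For almost every $z_0$ with respect to $v\,dz$, the point $z_0$ is not exceptional and $V$ takes the value $V(z_0)$ only once. At $x=x_s(z_0)$, \eqref{sandwich} then gives $\widetilde z\le z_0\le z$. By (a), $x_s(z_0),\widetilde z,z$ are bounded. Any limit point consists of a point $x$ and two of its feet that enclose $z_0$. Hence $x=X(z_0)$ and, because $T$ is regular, these feet are $z_-(x)$ and $z_+(x)$. By (a) the last integrand tends to $\lambda(z_0)v(z_0)$, and dominated convergence applies.
\end{proof}

Consequently, a solution of \eqref{ocp} for which $T$ is regular satisfies the gradient equation
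\begin{equation}\label{gradeq}
 u=\Pi_I(-\lambda/\omega)\quad\mbox{a.e. in }\Omega .
\end{equation}

\subsection{Discretization of the State Equation}

Let $x_j=jh$, $\dt=\rho h$ and $N\dt=T$. The discrete control $u_h$ takes the value $y_j^0\in I$ on $[x_j,x_{j+1})$, and
\begin{equation}\label{scheme}
 y_j^{n+1}=y_j^n-\rho\big(F(y_j^n,y_{j+1}^n)-F(y_{j-1}^n,y_j^n)\big).
\end{equation}
We assume that $F(a,a)=f(a)$, that $F$ is nondecreasing in its first and nonincreasing in its second argument on $I^2$, and that it has Lipschitz constant $L$ in each argument. The mesh ratio satisfies
\[
 \rho\ge\rho_0>0,\qquad 2\rho L\le\theta<1,
\]
with fixed $\rho_0,\theta$. Finally, we assume that the quotients
\begin{equation}\label{ab}
 \alpha(a,b)=\frac{f(b)-F(a,b)}{b-a},\qquad \beta(a,b)=\frac{f(a)-F(a,b)}{b-a}
\end{equation}
extend continuously to $I^2$. They take values in $[0,L]$, and $\alpha(a,a)-\beta(a,a)=f'(a)$.

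The continuity assumption holds if $F\in C^1$, as for the Lax--Friedrichs and Engquist--Osher fluxes. It also holds for the Godunov flux. Indeed, near $(a,a)$ that flux is an upwind flux if $f'(a)\neq0$, and its local Lipschitz constant tends to zero if $f'(a)=0$.

With $\alpha_j^n=\alpha(y_j^n,y_{j+1}^n)$ and $\beta_j^n=\beta(y_j^n,y_{j+1}^n)$, the scheme takes Harten's form
\begin{equation}\label{harten}
 y_j^{n+1}=y_j^n-\rho\alpha_{j-1}^n(y_j^n-y_{j-1}^n)+\rho\beta_j^n(y_{j+1}^n-y_j^n).
\end{equation}
The right hand side is a convex combination, so $y_j^n\in I$.

For rates of convergence, and only there, we use the condition
\begin{equation}\label{Q}
 \mbox{$\alpha$ and $\beta$ are Lipschitz, and each of them is either positive on $I^2$ or identically zero.}
\end{equation}
It holds for $F(a,b)=\frac12(f(a)+f(b))-\frac\nu2(b-a)$ with $\nu>\max_I|f'|$, for the upwind flux if $f'\neq0$ on $I$, and for the Engquist--Osher flux with any positive amount of added viscosity of order $h$.

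\subsection{Discretization of the Optimization Problem}

In the discretize-then-optimize approach $J$ is replaced by $J_h=\sum_jhG(x_j,y_j^N)$. Where $F$ is differentiable, $\partial J_h/\partial y_j^0=h\widehat\lambda_j^0$, with the discrete adjoint
\begin{subequations}
\begin{align}
 \widehat\lambda_j^n&=\widehat\lambda_j^{n+1}
 +\rho\,\partial_1F(y_j^n,y_{j+1}^n)(\widehat\lambda_{j+1}^{n+1}-\widehat\lambda_j^{n+1})
 +\rho\,\partial_2F(y_{j-1}^n,y_j^n)(\widehat\lambda_j^{n+1}-\widehat\lambda_{j-1}^{n+1}),\label{doa}\\
 \widehat\lambda_j^N&=g(x_j,y_j^N).\label{dob}
\end{align}
\end{subequations}
The continuous problem has two properties that refer to translations. The derivative $y_x$ solves the linearized state equation, and across a shock $\lambda(T,x)[y]=[G]$. The discrete adjoint reproduces neither. The differences $y_{j+1}^n-y_j^n$ satisfy the linearization of \eqref{scheme} only up to terms quadratic in these differences, and the same defect occurs in $\widehat\lambda_j^N(y_{j+1}^N-y_j^N)\approx G(x_j,y_{j+1}^N)-G(x_j,y_j^N)$. In a captured shock these terms are of order one.

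\subsection{Discretization of the Optimality Conditions}\label{sec:od}

In the optimize-then-discretize approach we keep \eqref{scheme} and discretize \eqref{adj} by
\begin{subequations}\label{od}
\begin{align}
 \lambda_j^n&=\lambda_j^{n+1}+\rho\alpha_j^n(\lambda_{j+1}^{n+1}-\lambda_j^{n+1})
 -\rho\beta_j^n(\lambda_j^{n+1}-\lambda_{j-1}^{n+1}),\label{oda}\\
 \lambda_j^N&=\bar g(x_j,y_j^N,y_{j+1}^N).\label{odb}
\end{align}
\end{subequations}
The approximate gradient $\lambda_h$ takes the value $\lambda_j^0$ on $[x_j,x_{j+1})$. Equation \eqref{oda} is a monotone scheme for transport with the Roe speed $\alpha_j^n-\beta_j^n$, and $|\lambda_h|\le\max_{\R\times I}|g|$. The formulas are the same in every cell.

The scheme restores both translation properties. By \eqref{odb},
\[
 \lambda_j^N(y_{j+1}^N-y_j^N)=G(x_j,y_{j+1}^N)-G(x_j,y_j^N),
\]
and we show next that the differences of the state solve the transpose of \eqref{oda}.

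\section{Random Walk Formulation}

We freeze the coefficients in \eqref{harten} and consider the linear scheme
\begin{equation}\label{lin}
 V_j^{n+1}=V_j^n-\rho\alpha_{j-1}^n(V_j^n-V_{j-1}^n)+\rho\beta_j^n(V_{j+1}^n-V_j^n).
\end{equation}
The state itself is a solution. With \eqref{lin} we associate a walk that starts at $k_N=j$ and runs backward in time. Given $k_{n+1}=i$, the next position $k_n$ is $i-1$ with probability $\rho\alpha_{i-1}^n$, is $i+1$ with probability $\rho\beta_i^n$, and is $i$ otherwise. We write $Z=x_{k_0}$, and $\E_j,\Prob_j$ when the starting point matters. Then $V_j^N=\E_jV^0_{k_0}$.

\begin{lemma}\label{l:dual}
Let $V$ solve \eqref{lin} and let $v_j^n=V_{j+1}^n-V_j^n$. If only finitely many $v_j^0$ are nonzero, then
\[
 \sum_j\lambda_j^0v_j^0=\sum_j\lambda_j^Nv_j^N,\qquad \sum_j|v_j^N|\le\sum_j|v_j^0| .
\]
If $V^0$ is monotone, so is $V^N$.
\end{lemma}
\begin{proof}
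Taking differences in \eqref{lin} gives
\[
 v_j^{n+1}=(1-\rho\alpha_j^n-\rho\beta_j^n)v_j^n+\rho\alpha_{j-1}^nv_{j-1}^n+\rho\beta_{j+1}^nv_{j+1}^n .
\]
The matrix of this recursion is nonnegative, has column sums one, and is the transpose of the matrix in \eqref{oda}.
\end{proof}

For $z_0\in[x_i,x_{i+1})$ we apply the lemma to the indicator function of $\{k>i\}$ and obtain
\begin{equation}\label{rep}
 \lambda_h(z_0)=\sum_j(p_{j+1}-p_j)\lambda_j^N,\qquad p_j=\Prob_j(Z>z_0),
\end{equation}
where $p_j$ is nondecreasing and runs from $0$ to $1$. We will show that inside a captured shock $y_j^N$ is asymptotically an affine function of $p_j$. The sum \eqref{rep} then telescopes to $[G]/[y]$, whatever the shape of the discrete shock.

Along the walk we set $m_n=y^n_{k_n}$ for $0\le n\le N$. For $0\le n<N$ and $i=k_{n+1}$ we set
\begin{gather*}
 a_n=y_i^n,\qquad b_n=\alpha_{i-1}^n-\beta_i^n,\qquad r_n=b_n-f'(a_n),\qquad
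 \xi_n=x_{k_{n+1}}-x_{k_n}-\dt\,b_n,\\
 Q_n=\alpha_{i-1}^n(y_i^n-y_{i-1}^n)^2+\beta_i^n(y_{i+1}^n-y_i^n)^2,\qquad
 q_n=\E(m_n-m_{n+1})^2 .
\end{gather*}
Sums without limits are over $0\le n<N$. With $\xi=\sum\xi_n$ we have
\begin{equation}\label{pos}
 x_j-Z=\sum\dt\,b_n+\xi .
\end{equation}
Given $k_N,\dots,k_{n+1}$, the variable $\xi_n$ has mean zero and variance at most $h^2$. Hence $\E\xi^2\le Nh^2\le Ch$ and $\E(Z-x_j)^2\le C$.

The following lemma is our stability estimate.

\begin{lemma}\label{l:stab}
The sequence $m_N,\dots,m_0$ is a martingale, and
\begin{equation}\label{qv}
 \sum q_n\le M^2,\qquad \E(a_n-m_{n+1})^2\le\rho\,\E Q_n\le\frac{q_n}{1-\theta}.
\end{equation}
There are numbers $\eta_h\ge\ell_h$, independent of $j$ and $u_h$, such that $\eta_h\to0$ and $\E\sum\dt\,r_n^2\le\eta_h$. If \eqref{Q} holds, then $\E r_n^2\le Cq_n$ and one can take $\eta_h=C\ell_h$.
\end{lemma}
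\begin{proof}
The martingale property is \eqref{harten}, and it gives $\sum q_n\le\E m_0^2\le M^2$. Given $k_N,\dots,k_{n+1}$, the variable $m_n-a_n$ has second moment $\rho Q_n$ and mean $m_{n+1}-a_n$. It is nonzero with probability at most $\theta$. By the Cauchy--Schwarz inequality $(m_{n+1}-a_n)^2\le\theta\rho Q_n$, so the conditional variance of $m_n$ is at least $(1-\theta)\rho Q_n$. This proves \eqref{qv}. In particular, $\E\sum\dt\,Q_n\le Ch$.

Next, with $i=k_{n+1}$,
\[
 r_n=\big(\alpha(y_{i-1}^n,y_i^n)-\alpha(y_i^n,y_i^n)\big)-\big(\beta(y_i^n,y_{i+1}^n)-\beta(y_i^n,y_i^n)\big).
\]
Under \eqref{Q} this gives $r_n^2\le CQ_n$, and the last assertion follows.

In general, given $\delta>0$, choose $\kappa>0$ such that $\alpha$ and $\beta$ change by at most $\delta$ when one argument changes by at most $\kappa$. We claim that
\begin{equation}\label{drift}
 |\alpha(a,b)-\alpha(b,b)|\le\delta+\kappa^{-2}\alpha(a,b)(b-a)^2 .
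\end{equation}
This is clear if $|b-a|\le\kappa$. Otherwise let $a'$ lie between $a$ and $b$ with $|b-a'|=\kappa$. The monotonicity of $F(\cdot,b)$ gives $\kappa\alpha(a',b)\le|b-a|\alpha(a,b)$. Hence both nonnegative numbers $\alpha(a,b)$ and $\alpha(b,b)\le\delta+\alpha(a',b)$ are bounded by the right hand side of \eqref{drift}.

The same argument applies to $\beta(a,b)-\beta(a,a)$. Thus $|r_n|\le2\delta+\kappa^{-2}Q_n$. Since also $|r_n|\le2L$, we get $\E\sum\dt\,r_n^2\le C(\delta+\kappa^{-2}h)$, and $\delta$ is arbitrary.
\end{proof}

\section{Error Estimates}\label{sec:error}

We first show that the walk ends near a foot of its starting point, and that the state records the probabilities of the feet. We then turn to the two adjoint schemes.

\subsection{Error Estimates for the State Equation}\label{sec:errstate}

Let $U_h$, $Y_h$, $\Lambda_h$ be the functions $U$, $Y(T,\cdot)$, $\Lambda$ that belong to the control $u_h$. Define the discrete primitive by
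\begin{equation}\label{hj}
 P_j^0=U_h(x_j),\qquad P_j^{n+1}=P_j^n-\dt\,F(y_{j-1}^n,y_j^n).
\end{equation}
Then $P_{j+1}^n-P_j^n=hy_j^n$.

\begin{lemma}\label{l:barrier}
For all $j$, $P_j^N\le Y_h(x_j)+C\ell_h$.
\end{lemma}
\begin{proof}
Written in terms of $P^n$ alone, the step \eqref{hj} commutes with the addition of constants. It preserves the order of sequences whose difference quotients lie in $I$, because $F$ is monotone and $2\rho L\le1$. Fix $z$, put $C_0=\max_I|f|$, and let
\[
 \varphi(t,x)=U_h(z)+C_0h+\max_{a\in I}\{(x-z)a-(t+h)f(a)\}.
\]
Then $\varphi(0,x)\ge U_h(z)+M|x-z|\ge U_h(x)$ and $\varphi(T,x)\le U_h(z)+\Phi(x,z)+2C_0h$.

The maximum is attained at $a=\Pi_I(f')^{-1}((x-z)/(t+h))$, and $\varphi_x=a$, $\varphi_t=-f(a)$. Therefore $|\varphi_{xx}|+|\varphi_{tt}|\le C/(t+h)$ almost everywhere. The grid values of $\varphi$ thus satisfy the $n$th step of \eqref{hj} with an error of at most $Ch\dt/(n\dt+h)$. These errors add up to at most $C\ell_h$, so $P_j^N\le\varphi(T,x_j)+C\ell_h$. Now minimize over $z$.
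\end{proof}

The next lemma is our consistency estimate. We put $W=w(x_j,Z)$ and $\bar m=N^{-1}\sum_{n=1}^Nm_n$. Note that $\E\bar m=y_j^N$.

\begin{lemma}\label{l:cons}
For all $j$ and all $u_h$,
\[
 D:=\E\Lambda_h(x_j,Z)+\frac1N\sum_{n=1}^N\E(W-m_n)^2\le C\eta_h,
 \qquad h\sum\sqrt{q_n}\le C\eta_h .
\]
\end{lemma}
\begin{proof}
By \eqref{ab}, $F(y_{i-1}^n,y_i^n)=f(y_i^n)-\alpha_{i-1}^n(y_i^n-y_{i-1}^n)$. Hence, on the event $k_{n+1}=i$,
\[
 P_i^{n+1}-\E\big[P^n_{k_n}\mid k_{n+1}\big]
 =\dt\big(\alpha_{i-1}^ny_{i-1}^n-\beta_i^ny_i^n-F(y_{i-1}^n,y_i^n)\big)=\dt\big(b_na_n-f(a_n)\big).
\]
Summation gives $P_j^N=\E\big[U_h(Z)+\sum\dt(b_na_n-f(a_n))\big]$. On the other hand, by \eqref{pos},
\[
 \Phi(x_j,Z)=(x_j-Z)W-Tf(W)=\sum\dt\big(b_nW-f(W)\big)+\xi W .
\]
We combine these identities and use $f(W)-f(a_n)-f'(a_n)(W-a_n)\ge\frac{c_0}{2}(W-a_n)^2$ to find
\[
 \E\Lambda_h(x_j,Z)\le P_j^N-Y_h(x_j)+\E[\xi W]
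 +\E\sum\dt\Big(r_n(W-a_n)-\frac{c_0}{2}(W-a_n)^2\Big).
\]
Young's inequality and Lemmas~\ref{l:stab} and \ref{l:barrier} yield
\begin{equation}\label{D1}
 D\le C\big(\eta_h+|\E[\xi W]|\big).
\end{equation}
Here we replaced $a_n$ by $m_{n+1}$, which by \eqref{qv} costs $C/N\le Ch$.

Let $\tau_n=n/N$. Then $\bar m=m_N+\sum\tau_n(m_n-m_{n+1})$. Since martingale increments are orthogonal,
\[
 |\E[\xi\bar m]|\le h\sum\sqrt{q_n},\qquad
 \sum\tau_n(1-\tau_n)q_n=\frac1N\sum_{n=1}^N\E(m_n-\bar m)^2\le D .
\]
Because $\sum_{n=1}^{N-1}(\tau_n(1-\tau_n))^{-1}\le2N(1+\log N)$ and $q_0\le M^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{D2}
 h\sum\sqrt{q_n}\le Mh+C(\ell_hD)^{1/2}.
\end{equation}
Moreover, $\E(W-\bar m)^2\le D$, so that $|\E[\xi(W-\bar m)]|\le C(hD)^{1/2}$. Inserting these bounds into \eqref{D1} we obtain $D\le C\eta_h+C(\ell_hD)^{1/2}$. Hence $D\le C\eta_h$, and \eqref{D2} gives the second assertion.
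\end{proof}

\begin{corollary}\label{c:walk}
Let $u_h\to u$ weakly-$*$ in $L^\infty(\R)$, and let $j=j(h)$ satisfy $x_j\to x$. Then the expected distance from $Z$ to the set of feet of $x$ tends to zero, and $y_j^N-\E w(x,Z)\to0$.
\end{corollary}
\begin{proof}
We have $U_h\to U$ locally uniformly and, by (a), $Y_h(x_j)\to Y(x)$. Hence $\Lambda_h(x_j,z)-\Lambda(x,z)$ tends to zero locally uniformly in $z$. It is also bounded by $C(1+|z|)$. Since $\E Z^2\le C$, Lemma~\ref{l:cons} gives $\E\Lambda(x,Z)\to0$, and the first assertion follows. The second holds because $|y_j^N-\E W|\le D^{1/2}$ and $w$ is Lipschitz.
\end{proof}

\subsection{Discretize-Then-Optimize}

The failure observed in \cite{Gi} does not depend on the choice of the numerical flux.

\begin{theorem}\label{th:do}
Suppose that $f'(y_*)=0$ at an interior point $y_*$ of $I$. Choose $y_r<y_*<y_l$ in $I$ with $f(y_l)=f(y_r)$, and let $u_h=u$ be $y_l$ for $x<0$ and $y_r$ for $x\geq0$. Every sequence of meshes has a subsequence, and there is a smooth $G$, such that the end data \eqref{dob} vanish identically, whereas the gradient $\lambda$ is a positive constant in the funnel of $x=0$.
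\end{theorem}
\begin{proof}
The fluxes $\phi_j^n=F(y_j^n,y_{j+1}^n)$ satisfy
\[
 \phi_j^{n+1}=\phi_j^n-\rho A_j^n(\phi_j^n-\phi_{j-1}^n)+\rho B_j^n(\phi_{j+1}^n-\phi_j^n)
\]
with some $A_j^n,B_j^n\in[0,L]$. This is a convex combination. Since $F(y_l,y_r)\ge f(y_l)$, we have $\phi_j^0\ge f(y_l)$, and hence $\phi_j^N\ge f(y_l)$ for all $j$.

By Lemma~\ref{l:dual}, $y^N$ decreases from $y_l$ to $y_r$. If $y_j^N\ge y_*>y_{j+1}^N$, then
\[
 f(y_l)\le\phi_j^N\le f(y_*)+L(y_j^N-y_{j+1}^N).
\]
With $2\delta=(f(y_l)-f(y_*))/L>0$, it follows that one of the intervals $(y_*-\delta,y_*)$ and $(y_*,y_*+\delta)$ lies in $(y_r,y_l)$ and contains no value of $y^N$. Along a subsequence it is the same interval.

Take $G(x,y)=\chi(x)\int_0^y\psi$, where $\psi\ge0$ is smooth, nonzero and supported in that interval, and where $\chi\in C_c^\infty(\R)$, $\chi(0)=1$. Then \eqref{dob} vanishes, while $\lambda=\int\psi/(y_l-y_r)$ in the funnel. The time $T$ is regular because $\Lambda(x,\cdot)$ is strictly convex on each half line.
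\end{proof}

Along this subsequence, every linear adjoint scheme with the end data \eqref{dob} returns zero.

\subsection{Optimize-Then-Discretize}

We now prove our first main result.

\begin{theorem}\label{th:conv}
Let $u:\R\to I$ be measurable, let $u_h\to u$ weakly-$*$ in $L^\infty(\R)$, and let $\lambda_h$ be computed from \eqref{scheme} and \eqref{od}. If $z_0$ is not exceptional and $X(z_0)$ has at most two feet, then
\[
 \lambda_h(z_0)\to\lambda(z_0)\qquad(h\to0).
\]
In particular, for every $T$ outside a countable set that depends only on $u$, $\lambda_h$ converges to the gradient of $J$ at all but countably many points, and in $L^q_{\rm loc}(\R)$ for all $q<\infty$.
\end{theorem}
\begin{proof}
Let $\bar x=X(z_0)$ and let $p_j$ be as in \eqref{rep}. Since $z_0$ lies in only one funnel, (b) shows that all feet of a point $x<\bar x$ are smaller than $z_0$, and that all feet of a point $x>\bar x$ are larger. By Corollary~\ref{c:walk}, $p_j\to0$ if $x_j\to x<\bar x$, and $p_j\to1$ if $x_j\to x>\bar x$. As $p_j$ is monotone, there are $\delta_h\to0$ such that
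\begin{equation}\label{loc}
 \sum_{|x_j-\bar x|>\delta_h}(p_{j+1}-p_j)\to0 .
\end{equation}

Put $\widehat y(p)=(1-p)\,y(T,\bar x-)+p\,y(T,\bar x+)$. We claim that
\begin{equation}\label{affine}
 \max_{|x_j-\bar x|\le\delta_h+h}|y_j^N-\widehat y(p_j)|\to0 .
\end{equation}
Let $j=j(h)$ attain the maximum and apply Corollary~\ref{c:walk}. If $\bar x$ has one foot, then $\widehat y$ is constant and $\E w(\bar x,Z)$ tends to this constant. If $\bar x$ has two feet, then $z_-(\bar x)<z_0<z_+(\bar x)$. In this case $Z$ is close to $z_+(\bar x)$ with probability $p_j+o(1)$ and close to $z_-(\bar x)$ with probability $1-p_j+o(1)$. By (a), $\E w(\bar x,Z)=\widehat y(p_j)+o(1)$. This proves \eqref{affine}.

The function $g$ is bounded and uniformly continuous on $\R\times I$. Hence \eqref{rep}, \eqref{odb}, \eqref{loc} and \eqref{affine} give
\[
 \lambda_h(z_0)=\sum_j(p_{j+1}-p_j)\,\bar g\big(\bar x,\widehat y(p_j),\widehat y(p_{j+1})\big)+o(1)
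 =\int_0^1g(\bar x,\widehat y(p))\,dp+o(1).
\]
The integral is $\lambda(z_0)$. The last assertion follows from Lemma~\ref{l:reg}, Theorem~\ref{th:grad} and dominated convergence.
\end{proof}

Because only weak convergence of the controls is needed, the theorem applies to the discretized optimality system. We assume here that $\Omega$ is a union of cells.

\begin{corollary}\label{c:opt}
The system consisting of \eqref{scheme}, \eqref{od}, $u_h=\Pi_I(-\lambda_h/\omega)$ in $\Omega$ and $u_h=0$ outside $\Omega$ has a solution. If solutions $u_h$ converge weakly-$*$ to $u$ and $T$ is regular for $u$, then $u_h\to u$ in $L^2(\Omega)$ and $u$ satisfies \eqref{gradeq}.
\end{corollary}
\begin{proof}
Since $\lambda_h$ depends continuously on $u_h$, Brouwer's theorem gives a solution. By Theorem~\ref{th:conv}, $u_h\to\Pi_I(-\lambda/\omega)$ boundedly and almost everywhere in $\Omega$.
\end{proof}

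We turn to rates of convergence. For the rest of this section we assume that
\begin{equation}\label{rateass}
\begin{array}{c}
 \mbox{\eqref{Q} holds, $f''$ is Lipschitz on $\R$, $g$ is Lipschitz on $\R\times I$,}\\
 \mbox{and $u_h$ consists of the cell averages of $u$.}
\end{array}
\end{equation}
Then $|U_h-U|\le2Mh$, and Lemma~\ref{l:cons} gives
\begin{equation}\label{excess}
 \E_j\Lambda(x_j,Z)\le C\ell_h\qquad\mbox{for all }j .
\end{equation}

We call $\bar x$ {\em nondegenerate} if it has at most two feet, $u$ is of class $C^2$ near each of them, and $1+Tf''(u(z))u'(z)>0$ at each foot $z$. Near such a foot,
\[
 \Lambda_z=u(z)-w(x,z),\qquad \Lambda_{zz}=u'(z)+\frac{1}{Tf''(w(x,z))}>0 .
\]
By the implicit function theorem there are a compact interval $K$ with center $\bar x$ and increasing $C^1$ functions $z_1,z_2$ on $K$ such that
\[
 z_1(\bar x)=z_-(\bar x),\qquad z_2(\bar x)=z_+(\bar x),\qquad y_i(x):=u(z_i(x))=w(x,z_i(x)).
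\]
The two functions coincide if $\bar x$ has one foot. For small $K$ we have
\begin{equation}\label{growth}
 \Lambda(x,z)\ge c\min_{i=1,2}(z-z_i(x))^2,\qquad x\in K,\ z\in\R .
\end{equation}
This follows from $\Lambda\ge0$ and $\Lambda_{zz}\ge c$ near the feet of $\bar x$, and from continuity and quadratic growth elsewhere. By (b), the only foot of $x\in K$ is $z_1(x)$ if $x<\bar x$ and $z_2(x)$ if $x>\bar x$.

If $\bar x$ has two feet, we fix $z_0$ strictly between them and shrink $K$ so that $z_1<z_0<z_2$ on $K$. Otherwise $z_0$ is the foot of $\bar x$. As before, $p_j=\Prob_j(Z>z_0)$.

\begin{lemma}\label{l:exp}
Let $\bar x$ be nondegenerate and let $V\in C^2(\R)$ have bounded first and second derivatives. For $x_j\in K$,
\begin{align*}
 y_j^N&=(1-p_j)\,y_1(x_j)+p_j\,y_2(x_j)+O(\ell_h),\\
 \E_jV(Z)&=(1-p_j)V(z_1(x_j))+p_jV(z_2(x_j))+O(\ell_h).
\end{align*}
\end{lemma}
\begin{proof}
Let $Z^*=z_2(x_j)$ if $Z>z_0$ and $Z^*=z_1(x_j)$ otherwise. Put $e=Z-Z^*$ and $y^*=u(Z^*)$. By \eqref{excess} and \eqref{growth}, $\E e^2\le C\ell_h$. Taylor's formula gives
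\begin{equation}\label{taylor}
 m_0=y^*+u'(Z^*)e+O(h+e^2),\qquad W=y^*-\frac{e}{Tf''(y^*)}+O(e^2).
\end{equation}
For large $|e|$ these hold because $m_0$ is bounded and $w$ is Lipschitz. For the same reason, $|m_0-y^*|+|W-y^*|\le C(h+|e|)$. Together with Lemma~\ref{l:cons} this shows that
\begin{equation}\label{ms}
 \E(m_0-y^*)^2+\E(W-y^*)^2+\frac1N\sum_{n=1}^N\E(m_n-y^*)^2\le C\ell_h .
\end{equation}

Recall that $y_j^N=\E m_0$. By Taylor's formula, both assertions follow if $\E[\zeta(Z^*)e]=O(\ell_h)$ for every bounded function $\zeta$. Either $Z^*$ takes only one value, or the two values of $y^*$ are a distance at least $c$ apart. In both cases a bounded function of $Z^*$ is an affine function of $y^*$ with bounded coefficients. By \eqref{taylor}, $m_0-W=\Lambda_{zz}(x_j,Z^*)e+O(h+e^2)$, and $\Lambda_{zz}(x_j,Z^*)\geq c$. It therefore suffices to prove that
\begin{equation}\label{goal}
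 \E[\psi(y^*)(m_0-W)]=O(\ell_h)
\end{equation}
for affine functions $\psi$ with bounded coefficients.

Below, $R_1$ and $R_2$ denote random variables with $\E|R_i|\le C\ell_h$. Lemma~\ref{l:stab} gives $\E|r_n|+\E|a_n-m_{n+1}|\le C\sqrt{q_n}$. By \eqref{pos} and the second estimate in Lemma~\ref{l:cons},
\[
 f'(W)=\frac1N\sum_{n=1}^Nf'(m_n)+\frac\xi T+R_1 .
\]
We expand $f'$ about $y^*$ and use \eqref{ms} to obtain
\[
 m_0-W=m_0-\bar m-\frac{\xi}{Tf''(y^*)}+R_2 .
\]
Write $\psi(y^*)/(Tf''(y^*))=\widetilde\psi(y^*)$ with an affine $\widetilde\psi$. By \eqref{ms}, $\E\xi^2\le Ch$ and the Cauchy--Schwarz inequality, we may replace $y^*$ by $m_0$ in $\psi$ and $\widetilde\psi$ at a cost $O(\ell_h)$. The martingale property then gives
\[
 \E[\psi(m_0)(m_0-\bar m)]=\frac{\psi'}{N}\sum_{n=1}^N\E(m_0-m_n)^2,\qquad
 \E[\widetilde\psi(m_0)\xi]=\widetilde\psi'\sum\E[(m_n-m_{n+1})\xi_n].
\]
The first expression is $O(\ell_h)$ by \eqref{ms}. The second is bounded by $Ch\sum\sqrt{q_n}\le C\ell_h$. This proves \eqref{goal}.
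\end{proof}

Combining Lemmas~\ref{l:dual} and \ref{l:exp} we obtain our second main result.

\begin{theorem}\label{th:rate}
Let \eqref{rateass} hold.

{\rm i.} If $\bar x$ is a nondegenerate shock and $z_-(\bar x)<z_0<z_+(\bar x)$, then
\[
 |\lambda_h(z_0)-\lambda(z_0)|\le Ch|\log h|^2 .
\]

{\rm ii.} If every $x\in[-R,R]$ is nondegenerate, then for every $v\in C_c^1(\R)$
\[
 \Big|\int_\R(\lambda_h-\lambda)v\,dz\Big|\le Ch|\log h|^2 .
\]
The constants depend on the data, and on $z_0$ and $v$, respectively.
\end{theorem}
\begin{proof}
Let $\bar x$ be nondegenerate and let $p$ be the piecewise linear interpolant of the $p_j$. On $K$ put $\widetilde y=(1-p)y_1+py_2$. If $[x_j,x_{j+1}]\subset K$, then \eqref{odb} and Lemma~\ref{l:exp} give
\begin{equation}\label{enddata}
 \lambda_j^N=\widetilde\lambda_j+O(\ell_h),\qquad
 \widetilde\lambda_j=\frac1h\int_{x_j}^{x_{j+1}}g(x,\widetilde y(x))\,dx .
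\end{equation}

Suppose that $\bar x$ is a shock, and write $z_\pm=z_\pm(\bar x)$. We have $\Phi_{xz}\le-1/(Tc_1)$. For $x<\bar x$ and $z>z_0$ it follows that
\[
 \Lambda(x,z)\ge\Lambda(x,z)-\Lambda(x,z_-)
 \ge\Lambda(\bar x,z)-\Lambda(\bar x,z_-)+\frac{(\bar x-x)(z-z_-)}{Tc_1}\ge c(\bar x-x).
\]
Similarly, $\Lambda(x,z)\ge c(x-\bar x)$ for $x>\bar x$ and $z\le z_0$. Let $H$ be the indicator function of $(\bar x,\infty)$. Markov's inequality and \eqref{excess} give $|p(x)-H(x)|\le C\min\{1,\ell_h/|x-\bar x|\}$. Consequently,
\begin{equation}\label{tail}
 \int_K|p-H|\,dx+\int_\R\min\{1,|x-\bar x|\}\,dp\le Ch|\log h|^2 .
\end{equation}

i. By \eqref{rep}, \eqref{enddata} and \eqref{tail}, the following equalities hold up to $O(h|\log h|^2)$:
\[
 \lambda_h(z_0)=\int_Kg(x,\widetilde y)\,dp
 =\int_0^1g\big(\bar x,(1-s)y_1(\bar x)+sy_2(\bar x)\big)\,ds=\lambda(z_0).
\]

ii. Both $\lambda$ and $\lambda_h$ are linear in $g$. By a partition of unity we may assume that $g(x,\cdot)$ vanishes for $x$ outside a compact subset of the interior of one interval $K$. Let $V(z)=\int_{-\infty}^zv$ and $V_j^0=V(x_j)$. Lemma~\ref{l:dual} and \eqref{enddata} give
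\[
 \int\lambda_hv\,dz=\sum_j\lambda_j^N(V_{j+1}^N-V_j^N)=\sum_j\widetilde\lambda_j(V_{j+1}^N-V_j^N)+O(\ell_h).
\]
Since $p$ is monotone, the function $g(x,\widetilde y(x))$ and the sequence $\widetilde\lambda_j$ have uniformly bounded variation. Put $V_{(i)}=V\circ z_i$ and $\widetilde V=(1-p)V_{(1)}+pV_{(2)}$. Summation by parts and Lemma~\ref{l:exp} allow us to replace $V_j^N$ by $\widetilde V(x_j)$ at a cost $O(\ell_h)$.

On each cell, $\widetilde V'$ is a constant plus $O(1)$, because $p'$ is constant there and $0\le p'\le1/h$. Thus replacing $\widetilde\lambda_j$ by $g(x,\widetilde y(x))$ costs at most $Ch$ times the variation of this function. We arrive at
\[
 \int\lambda_hv\,dz=\int_Kg(x,\widetilde y)\big((1-p)V_{(1)}'+pV_{(2)}'\big)dx
 +\int_Kg(x,\widetilde y)\big(V_{(2)}-V_{(1)}\big)dp+O(\ell_h).
\]
If $\bar x$ has one foot, then $p$ drops out. If it has two, we use \eqref{tail} as in part i. In both cases the right hand side equals, up to $O(h|\log h|^2)$,
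\[
 \int_{K\cap\{x<\bar x\}}g(x,y_1)V_{(1)}'\,dx+\int_{K\cap\{x>\bar x\}}g(x,y_2)V_{(2)}'\,dx
 +\int_{z_-(\bar x)}^{z_+(\bar x)}\lambda v\,dz .
\]
By \eqref{lam} and the substitutions $z=z_i(x)$, this is $\int\lambda v\,dz$.
\end{proof}

The hypotheses of Theorem~\ref{th:rate} concern only the feet of points at time $T$. Inside a funnel the control may be any bounded function, and shocks may form and interact there in any way. The bound is of higher order than $h^\gamma$ for every $\gamma<1$.

\section{Examples}\label{sec:ex}

Both examples use $f(y)=y^2/2$ and $G(x,y)=\chi(x)y^2/2$, where $\chi\in C_c^\infty(\R)$ equals one near the shock at time $T$. They can be worked out exactly.

\subsection{Example 1}

Let $u=1$ for $x<\bar x$ and $u=-1$ for $x>\bar x$, so that $[G]/[y]=0$. Suppose that $\bar x$ is interior to the $k$th cell, and let $\mu\in(-1,1)$ be the average of $u$ over this cell. The cell averages $\dots,1,\mu,-1,\dots$ are a steady state of the Godunov scheme.

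The flux is differentiable at this state, and $\partial_1F(\mu,-1)=\partial_2F(1,\mu)=0$. Hence \eqref{doa} gives $\widehat\lambda_k^n=\mu$ for all $n$. This value is determined by the position of the shock within its cell, and in general it has no limit as $h\to0$.

In \eqref{oda} we have $\alpha_{k-1}=(1+\mu)/2$, $\beta_k=(1-\mu)/2$ and $\beta_{k-1}=\alpha_k=0$. The equations for $\lambda_{k-1}^n$ and $\lambda_k^n$ form a closed system. In each step the difference of these two values is multiplied by $1-\rho$, while $(1-\mu)\lambda_{k-1}^n+(1+\mu)\lambda_k^n$ is conserved. The end data are $(1+\mu)/2$ and $(\mu-1)/2$, so the conserved quantity is zero. Both values approach the exact value $0$ geometrically, for every $\mu$.

\subsection{Example 2}

This example shows that some final times have to be excluded in Theorem~\ref{th:conv}. Let $u$ take the values $2,0,-2$ on $(-\infty,-1)$, $(-1,1)$, $(1,\infty)$, and let $T=1$. The two shocks meet at $(T,0)$, and this point has the three feet $-2,0,2$.

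Let $v=V'$, where $V\in C_c^\infty(-1,1)$, $0\le V\le1$ and $V=1$ near $0$. For small $|s|$ the data $U+sV$ give $Y(T,x)=\min\{-2|x|,s\}$. Therefore $J(u+sv)-J(u)=2\min\{s,0\}$, and $J$ has no gradient at $u$.

\section{Conclusions}

We have compared two ways of computing gradients through captured shocks of a convex scalar conservation law. For a flux with a sonic point, the discretize-then-optimize approach fails for each of the monotone schemes considered. The optimize-then-discretize approach succeeds if the adjoint scheme reproduces translations of the computed state exactly. It then needs neither added viscosity nor knowledge of the shock positions. It converges for all bounded controls at all regular final times, and under \eqref{rateass} it is first order accurate, up to logarithms, for nondegenerate solutions. As in \cite{CH}, the price is that the computed adjoint is no longer the derivative of the discrete objective.

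Our proofs rely on the Hopf--Lax formula. They do not cover source terms or boundary controls, which the method with corrected end data allows \cite{SSUM,SU}. Nor do they cover nonconvex fluxes, systems, several space dimensions or higher order schemes. We do not know whether the logarithms in Theorem~\ref{th:rate} can be removed, or whether that theorem holds for the Godunov flux in the presence of a sonic point.

\end{document}
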